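\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\mathbf m}
\newcommand{\ft}{\widehat}
\newcommand{\g}{\gamma}
\newcommand{\ld}{\lambda}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Semimartingales in modulation spaces]{Modulation spaces, Fourier-Besov spaces, and semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of an arbitrary semimartingale in the modulation, Wiener amalgam, and Fourier-Besov spaces on the torus. Away from the endpoint, the answer is the one found by B\'enyi and Oh for Brownian motion, as soon as the quadratic variation is nonzero. The Brownian endpoint regularity $\ft b^{\,1-1/p}_{p,\infty}$ fails for general continuous martingales, and we find the optimal loss. At frequency $N$, it is $(\log\log\log\log N)^{1/2}$ for $1\le p\le2$ and $(\log\log N)^{1/2-1/p}$ for $2<p<\infty$. There is no loss for semimartingales with independent increments, nor for It\^o semimartingales under an integrability condition that we show to be sharp. We also prove large deviation estimates and a maximal inequality at the endpoint.
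\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Function spaces defined by the size of Fourier coefficients are a standard tool for dispersive equations with random data or random forcing. One reason is that they can hold rough random functions with more derivatives than the Sobolev scale allows. On the torus, they include the modulation and Wiener amalgam spaces of time-frequency analysis, as well as the Fourier-Besov spaces used by Oh \cite{Oh} for white noise. B\'enyi and Oh \cite{BO} found exactly which of these spaces contain Brownian motion. Their proof rests on the fact that the Fourier coefficients of the Brownian loop are independent Gaussian random variables.

This independence is lost for a diffusion, a stochastic integral, or a process with jumps. The aim of this article is to give the corresponding result for all semimartingales, with no assumption on moments, jumps, or volatility. It turns out that the critical exponents are universal, but the behavior at the critical exponent is not. A martingale can use its own past to choose when it moves, and in this way it can make some dyadic blocks of Fourier coefficients unusually large. We determine how large they can be, and we give conditions under which they stay bounded.

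\subsection{Function spaces of time-frequency analysis}

Let $\T=\R/2\pi\Z$, $D_0=\{-1,0,1\}$, and $D_j=\{n\in\Z:2^{j-1}<|n|\le2^j\}$ for $j\ge1$. For $s\in\R$ and $1\le p,q\le\infty$, the Fourier-Besov space $\ft b^s_{p,q}=\ft b^s_{p,q}(\T)$ has the norm
\[
\|u\|_{\ft b^s_{p,q}}=\big\|2^{js}\|\ft u\|_{\ell^p(D_j)}\big\|_{\ell^q_j}.
\]
For $p=2$, it is the usual Besov space $B^s_{2,q}$. The modulation, Wiener amalgam, and Fourier-Lebesgue spaces on $\T$ belong to this scale:
\begin{equation}\label{same}
M^{p,q}_s=W^{p,q}_s=\F L^{s,q}=\ft b^s_{q,q};
\end{equation}
see \cite{RSTT,BO}. For $j\ge1$, the set $D_j$ has $2^j$ elements, and we write
\[
\|a\|_{p,j}=\Big(2^{-j}\sum_{n\in D_j}|a_n|^p\Big)^{1/p},\qquad \|a\|_{\infty,j}=\max_{n\in D_j}|a_n|.
\]
These norms increase with $p$. The conjugate exponent of $p$ is $p'$. Implicit constants may depend on $p$.

\subsection{Semimartingales}

All filtrations satisfy the usual conditions. Semimartingales are real-valued, c\`adl\`ag, indexed by $[0,2\pi]$, and start from $0$; our reference is \cite{JS}. We write $\Delta X$ for the jumps of $X$, $[X]$ for its quadratic variation, $\langle M\rangle$ for a predictable quadratic variation, and $X^\tau$ for a stopped process. Every semimartingale can be written as
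\begin{equation}\label{dec}
X=M+V,
\end{equation}
where $M$ is a local martingale with $|\Delta M|\le1$ and $V$ is adapted and of finite variation. We call $X$ \emph{quasi-left-continuous} if it almost surely (a.s.) does not jump at any given predictable time. Continuous processes and L\'evy processes have this property. The letters $B$ and $W$ denote standard Brownian motions.

\section{Regularity of semimartingales}

\subsection{Earlier results}

Let $u$ be the Brownian loop. By \cite[Theorem 2.1]{BO}, $u$ a.s. belongs to $\ft b^s_{p,q}$ if $s<1-\frac1p$, or if $s=1-\frac1p$, $p<\infty$, and $q=\infty$. In all other cases, it a.s. does not. Veraar \cite{Ver} obtained the analogous result for Gaussian white noise on $\T^d$.

Beyond the Gaussian case, the work known to us concerns classical Besov spaces, which meet the Fourier-Besov scale only at $p=2$. The Brownian results of Ciesielski \cite{Cie} and Roynette \cite{Roy} were extended to integrals $\int\sigma\,dW$ by Ondrej\'at, \v Simon, and Kupsa \cite{OSK} and by Ondrej\'at and Veraar \cite{OV}. In an exponential Besov-Orlicz scale, these papers give smoothness $\frac12$ for bounded $\sigma$, and \cite{OV} gives smoothness $\frac12-\frac1q$ for $\sigma\in L^q$, $q>2$. Friz and Seeger \cite{FS} treat martingales as Besov rough paths. For L\'evy and Feller processes, see \cite{Sch,FUW,AF}; there the answer depends on the activity of the jumps.

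Several results on quadratic variation are also close to ours. Averages of the squared Fourier coefficients of $dX$ converge to $[X]$ in probability; see Dzhaparidze and Spreij \cite{DS} and Malliavin and Mancino \cite{MM}. Almost sure statements are more delicate. Monroe \cite{Mon} constructed a continuous martingale whose quadratic sums are unbounded along an increasing sequence of partitions. Theorem \ref{T:sharp} below may be viewed as a Fourier analytic counterpart of his example, with the optimal rate.

\subsection{Fourier analytic representation}

Given a semimartingale $X$, let $u$ be the loop $X_t-tX_{2\pi}/2\pi$ with its mean removed. Put
\[
Z_n(X;t)=\int_{(0,t]}e^{-inr}\,dX_r,\qquad Z_n(X)=Z_n(X;2\pi),\qquad A_{p,j}(X)=\|Z(X)\|_{p,j}.
\]
Integration by parts defines these integrals path by path, and it gives $\ft u(n)=Z_n(X)/(2\pi in)$ for $n\neq0$. Hence
\begin{equation}\label{crit}
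u\in\ft b^s_{p,q}\iff\big(2^{j(s-1+1/p)}A_{p,j}(X)\big)_{j\ge1}\in\ell^q.
\end{equation}
With $\Log x=\log(e+x)$ for $x\ge0$, define
\[
\g_p(x)=\begin{cases}
(\Log\Log\Log x)^{1/2},&1\le p\le2,\\
(\Log x)^{1/2-1/p},&2<p<\infty,\\
(1+x)^{1/2},&p=\infty.
\end{cases}
\]
Each $\g_p$ is increasing, unbounded, at least $1$, and satisfies $\g_p(2x)\lesssim\g_p(x)$. We set
\[
A_p^*(X)=\sup_{j\ge1}\frac{A_{p,j}(X)}{\g_p(j)}.
\]

\begin{theorem}\label{T:main}
Let $X$ be any semimartingale and let $1\le p,q\le\infty$. The following hold a.s. on the event $\{[X]_{2\pi}>0\}$.
\begin{itemize}
\item[(a)] If $q<\infty$, then $u\in M^{p,q}_s$ if and only if $(s-1)q<-1$.
\item[(b)] We have $u\in M^{p,\infty}_s$ for $s<1$ and $u\notin M^{p,\infty}_s$ for $s>1$. If $X$ is quasi-left-continuous, then $u\in M^{p,\infty}_1$ if and only if the path of $X$ has finite variation.
\item[(c)] If $q<\infty$, then $u\in\ft b^s_{p,q}$ if and only if $s<1-\frac1p$.
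\item[(d)] We have $u\in\ft b^s_{p,\infty}$ for $s<1-\frac1p$ and $u\notin\ft b^s_{p,\infty}$ for $s>1-\frac1p$. At the endpoint $s=1-\frac1p$, we have $A_p^*(X)<\infty$, that is,
\[
\sup_{j\ge1}\frac{2^{js}}{\g_p(j)}\|\ft u\|_{\ell^p(D_j)}<\infty.
\]
\end{itemize}
\end{theorem}

The factor $\g_p$ can be dropped for two large classes of processes.

\begin{theorem}\label{T:noloss}
Let $1\le p<\infty$. Then $u\in\ft b^{\,1-1/p}_{p,\infty}$ a.s. under either of the following conditions.
\begin{itemize}
\item[(i)] The semimartingale $X$ has independent increments.
\item[(ii)] There is a decomposition \eqref{dec} with $d\langle M\rangle_t=v_t\,dt$ and
\begin{equation}\label{int}
\int_0^{2\pi}v_t\,\g_p(\Log v_t)^2\,dt<\infty\quad\text{a.s.}
\end{equation}
\end{itemize}
\end{theorem}

In general it cannot be dropped, and neither $\g_p$ nor \eqref{int} can be improved.

\begin{theorem}\label{T:sharp}
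Let $1\le p<\infty$.
\begin{itemize}
\item[(i)] If $0<\eta(j)=o(\g_p(j))$, there is a predictable $\sigma$ with $\int_0^{2\pi}\sigma^2dt\le1$ such that $X=\int\sigma\,dW$ satisfies $\sup_jA_{p,j}(X)/\eta(j)=\infty$ a.s.
\item[(ii)] If $\Phi\ge0$ is nondecreasing and $\Phi(v)=o(\g_p(\Log v)^2)$ as $v\to\infty$, there is a predictable $\sigma$ with $\int_0^{2\pi}\sigma^2(1+\Phi(\sigma^2))\,dt\le2$ such that the loop of $\int\sigma\,dW$ a.s. does not belong to $\ft b^{\,1-1/p}_{p,\infty}$.
\item[(iii)] If $p\le2$, there is a continuous martingale $X$ with $[X]_{2\pi}=1$ and $\limsup_jA_{p,j}(X)/\g_p(j)>0$ a.s.
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{T:main} and \ref{T:noloss} show that every L\'evy process of infinite variation belongs to exactly the same spaces $M^{p,q}_s$, $W^{p,q}_s$, and $\ft b^s_{p,q}$ as Brownian motion. In particular, they contain \cite[Theorem 2.1]{BO}. The complex-valued setting used there reduces to the real one, since $2Z_n(\re X)=Z_n(X)+\overline{Z_{-n}(X)}$, and similarly for the imaginary part.
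\end{remark}

\begin{remark}
For $p=2$, we obtain a result on classical Besov spaces. The loop of $\int\sigma\,dW$ belongs a.s. to $B^{1/2}_{2,\infty}$ if
\[
\int_0^{2\pi}\sigma_t^2\,\Log\Log\Log\Log|\sigma_t|\,dt<\infty\quad\text{a.s.},
\]
and the fourfold logarithm cannot be replaced by any function of smaller order.
\end{remark}

\begin{remark}
The rate $\g_\infty$ is attained by Brownian motion, for which $(Z_n)_{n\ge1}$ is an i.i.d. Gaussian sequence. For $2<p<\infty$, the rate $\g_p$ is optimal in the sense of Theorem \ref{T:sharp}\,(i), but we do not decide whether a single martingale can attain it. Nor do we treat the space $M^{p,\infty}_1$ for processes that jump at predictable times.
\end{remark}

The upper bounds come from the following estimates, proved in Section \ref{S:LDE}.

\begin{theorem}\label{T:LDE}
Let $1\le p\le\infty$. There are $C,c>0$, depending only on $p$, with the following properties.
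\begin{itemize}
\item[(i)] If $M$ is a continuous martingale with $[M]_{2\pi}\le1$, then
\[
\PP(A_p^*(M)>\ld)\le Ce^{-c\ld^2}\quad\text{for all }\ld>0.
\]
\item[(ii)] If $M$ is any square integrable martingale, then $\E A_p^*(M)^2\le C\,\E M_{2\pi}^2$.
\end{itemize}
\end{theorem}

Part (i) also gives Gaussian tails for $\|u\|_{\ft b^s_{p,q}}$ when $s<1-\frac1p$. It thus extends the non-endpoint large deviation estimates of \cite{BO} to continuous martingales with bounded quadratic variation.

For the lower bounds, we use Fej\'er means. Let
\[
w_N(n)=\frac1N\Big(1-\frac{|n|}N\Big)_+,\qquad\av_N(a)=\sum_nw_N(n)a_n,
\]
so that $\sum_nw_N(n)=1$, and let
\[
k_N(t)=\sum_nw_N(n)e^{int}=\Big(\frac{\sin(Nt/2)}{N\sin(t/2)}\Big)^2.
\]

\begin{lemma}\label{L:Fejer}
Let $x$ be c\`adl\`ag, let $\theta\in\R$, and let $I=(0,t]$ or $I=(0,t)$, where $t\le2\pi$. Then $\int_Ik_N(\theta-r)\,dx_r$, defined by parts, is bounded by $C\sup_I|x|$. As $N\to\infty$, it converges to the sum of $\Delta x_r$ over those $r\in I$ with $r-\theta\in2\pi\Z$.
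\end{lemma}

\begin{proof}
We have $0\le k_N\le1$ and $|k_N'(t)|\lesssim N\min(1,(Nt)^{-2})$ for $|t|\le\pi$. So the total variation of $k_N$ over a period is bounded uniformly in $N$, which gives the first claim. The second is clear for step functions, since $k_N\to\one_{2\pi\Z}$ pointwise. It follows for all $x$ by uniform approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Use \eqref{dec}. The coefficients $Z_n(V)$ are bounded by the variation of $V$. Almost every path of $M$ coincides with the path of one of the bounded martingales obtained by stopping when $|M|$ first exceeds an integer. Hence Theorem \ref{T:LDE}\,(ii) gives $A_p^*(X)<\infty$ a.s.

We next show that
\begin{equation}\label{lower}
\limsup_{j\to\infty}A_{1,j}(X)>0\quad\text{a.s. on }\{[X]_{2\pi}>0\}.
\end{equation}
We start from the stochastic form of Wiener's lemma, cf. \cite{DS,MM}. By It\^o's formula,
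\[
\av_N(|Z|^2)=[X]_{2\pi}+2\int_0^{2\pi}H_N(t)\,dX_t,\qquad H_N(t)=\int_{(0,t)}k_N(t-r)\,dX_r.
\]
By Lemma \ref{L:Fejer}, the predictable processes $H_N$ tend to $0$ pointwise. They are dominated by the locally bounded process $C\sup_{r<t}|X_r|$. By dominated convergence for stochastic integrals, $\av_N(|Z|^2)\to[X]_{2\pi}$ in probability.

The same stopping as above and the Burkholder-Davis-Gundy inequality show that $\av_N(|Z|^4)$ is bounded in probability. On the event where $A_{1,j}\to0$, we have $\av_N(|Z|)\to0$. Since
\[
\av_N(|Z|^2)\le\av_N(|Z|)^{2/3}\,\av_N(|Z|^4)^{1/3},
\]
we get $[X]_{2\pi}=0$ a.s. on that event. This proves \eqref{lower}.

Thus, on $\{[X]_{2\pi}>0\}$, the sequence $A_{p,j}$ is $O(\g_p(j))$ and does not tend to zero. By \eqref{crit} and \eqref{same}, this gives all the assertions except the one on $M^{p,\infty}_1$, which is proved in Appendix \ref{A}.
\end{proof}

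\subsection{The endpoint without loss}

By \eqref{crit}, Theorem \ref{T:noloss} asserts that $\sup_jA_{p,j}(X)<\infty$ a.s. We may assume $p\ge2$, and we may discard terms of finite variation.

\begin{proof}[Proof of Theorem \ref{T:noloss}\,\textup{(i)}]
The characteristics of $X$ are deterministic \cite[II.4.15]{JS}. Removing the jumps of size greater than $1$ and a deterministic function of finite variation leaves a martingale $M$ with independent increments and bounded jumps. It has moments of all orders.

Let $d_k$ be the increments of $M$ on a finite grid $(t_k)$. Let $\epsilon_k$ be random signs and let $\zeta_k$ be uniform on the unit circle, all independent of each other and of $M$. Put $\|a\|=\max_{j\le J}\|a\|_{p,j}$. By symmetrization and Jensen's inequality,
\[
\E\Big\|\sum_kd_ke^{-int_k}\Big\|\le2\,\E\Big\|\sum_k\epsilon_kd_ke^{-int_k}\Big\|\le\pi\,\E\|\widetilde Z\|,\qquad\widetilde Z_n=\sum_k\zeta_kd_ke^{-int_k}.
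\]
In the second step, we used that $\frac2\pi\operatorname{sgn}\re\zeta_k$ is the conditional expectation of $\zeta_k$ given $\operatorname{sgn}\re\zeta_k$.

The sequence $(\widetilde Z_n)_{n\in\Z}$ is stationary. The maximal ergodic theorem gives $\PP(\|\widetilde Z\|>\ld)\lesssim\ld^{-p}\E|\widetilde Z_0|^p$. Together with the Khintchine and Marcinkiewicz-Zygmund inequalities, this yields
\[
\E\|\widetilde Z\|\lesssim\|\widetilde Z_0\|_{L^p(\Omega)}\lesssim\|M_{2\pi}\|_{L^p(\Omega)}.
\]
Let the mesh tend to zero, and then let $J\to\infty$.
\end{proof}

Part (ii) needs a bound on one block when the density $v$ is not too large.

\begin{lemma}\label{L:low}
Let $m,j\ge1$ be integers and let $R>0$. Let $L$ be a martingale with $|\Delta L|\le1$, $\langle L\rangle_{2\pi}\le R$, and $d\langle L\rangle_t\le2^{j/8}dt$. Then
\[
\PP\big(A_{2m,j}(L)^2>C_m(1+[L]_{2\pi})\big)\le C_{m,R}\,2^{-j/16}.
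\]
\end{lemma}

\begin{proof}
Write $Z_n(t)=Z_n(L;t)$. The jumps of $Z_n$ are at most $1$ and its predictable quadratic variation is at most $R$. Hence every moment of $Z_n^*=\sup_t|Z_n(t)|$ is bounded uniformly in $n$.

Let $F^{(0)}=1$ and $F^{(l)}_t=2^{-j}\sum_{n\in D_j}|Z_n(t)|^{2l}$ for $1\le l\le m$. Put $a(z)=2l|z|^{2l-2}\bar z$. The Hessian of $|z|^{2l}$ is $O(1+|z|^{2l-2})$ on the unit disc around $z$. So It\^o's formula gives
\begin{equation}\label{Ito}
F^{(l)}_t\le\int_0^tH^{(l)}_r\,dL_r+C_l\int_0^t\big(1+F^{(l-1)}_{r-}\big)\,d[L]_r,
\end{equation}
where
\[
H^{(l)}_r=2^{-j}\re\sum_{n\in D_j}a(Z_n(r-))e^{-inr}.
\]

Divide $[0,2\pi]$ into equal intervals of length $h\sim2^{-j/2}$. On an interval with left endpoint $r_0$, replace $Z_n(r-)$ by $Z_n(r_0)$ in $H^{(l)}_r$. By Parseval's identity, the expected integral of the square of the resulting expression over this interval is $O(2^{-j})$. The error is controlled by
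\[
\E|a(Z_n(r-))-a(Z_n(r_0))|^2\lesssim\E\big[(1+Z_n^*)^{4l-3}|Z_n(r-)-Z_n(r_0)|\big]\lesssim(2^{j/8}h)^{1/2}.
\]
Therefore,
\[
\E\int_0^{2\pi}(H^{(l)})^2\,d\langle L\rangle\lesssim2^{j/8}\big(2^{-j}h^{-1}+(2^{j/8}h)^{1/2}\big)\lesssim2^{-j/16}.
\]
By Doob's inequality, outside an event of probability $O(2^{-j/16})$, the stochastic integrals in \eqref{Ito} are at most $1$ for all $t$ and all $l\le m$. Induction on $l$ then gives $\sup_tF^{(l)}_t\le C_l'(1+[L]_{2\pi})^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:noloss}\,\textup{(ii)}]
By stopping, we may assume that the integral in \eqref{int} is at most a constant $R$. Consider the nonempty sets among the finite sets
\[
\mathcal J_k=\{j\ge1:2^k\le\g_p(j)^2<2^{k+1}\},\qquad k\ge0.
\]
Put $j_k=\min\mathcal J_k$ and $M^{(k)}=\int\one_{\{v>2^{j_k/8}\}}\,dM$. If $v>2^{j_k/8}$, then $\g_p(\Log v)^2\gtrsim\g_p(j_k)^2\ge2^k$. So Theorem \ref{T:LDE}\,(ii) gives
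\[
\sum_k\E\max_{j\in\mathcal J_k}A_{p,j}(M^{(k)})^2\lesssim\E\int_0^{2\pi}v_t\sum_k2^k\one_{\{v_t>2^{j_k/8}\}}\,dt\lesssim R.
\]
For $j\in\mathcal J_k$, Lemma \ref{L:low} applies to $L=M-M^{(k)}$, and $[L]\le[M]$. Choose $2m\ge p$. By the Borel-Cantelli lemma, a.s. $A_{p,j}(M-M^{(k)})^2\le C_m(1+[M]_{2\pi})$ for all large $j$, where $k$ is determined by $j\in\mathcal J_k$. The two bounds prove the claim.
\end{proof}

\section{Large deviation estimates}\label{S:LDE}

We now prove Theorem \ref{T:LDE}. Since $A_p^*\le A_2^*$ for $p\le2$, we assume $p\ge2$.

\subsection{Brownian variation and Fernique's theorem}

The first lemma bounds a block of Fourier coefficients by oscillations at the corresponding scale.

\begin{lemma}\label{L:HY}
Let $x$ be continuous on $[0,2\pi]$. For $j\ge1$ and $0\le m<2^j$, put
\[
t_m=2\pi m2^{-j},\qquad o_m(x)=\max_{t_m\le t\le t_{m+1}}|x_t-x_{t_m}|.
\]
Then $A_{p,j}(x)\lesssim\|(o_m(x))_m\|_{\ell^{p'}}$.
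\end{lemma}

\begin{proof}
Put $h=2\pi2^{-j}$ and $G_n(r)=\sum_me^{-int_m}(x_{t_m+r}-x_{t_m})$. Integrating by parts on each interval, we find
\[
Z_n(x)=e^{-inh}G_n(h)+in\int_0^he^{-inr}G_n(r)\,dr.
\]
The set $D_j$ meets each residue class modulo $2^j$ at most twice. The Hausdorff-Young inequality on $\Z/2^j\Z$ thus gives $\|G(r)\|_{p,j}\le2\|(o_m)\|_{\ell^{p'}}$ for $0\le r\le h$. Since $|n|h\le2\pi$ on $D_j$, the lemma follows.
\end{proof}

For $2\le p<\infty$ and an integer $K\ge1$, let
\[
\mathcal V_K=\sup\Big(\sum_{i=1}^K|B_{b_i}-B_{a_i}|^{p'}\Big)^{1/p'},
\]
where the supremum runs over $K$ non-overlapping intervals $[a_i,b_i]\subset[0,1]$.

\begin{lemma}\label{L:var}
The variable $\Xi=\sup_K\mathcal V_K/\g_p(e^K)$ satisfies $\PP(\Xi>\ld)\le Ce^{-c\ld^2}$.
\end{lemma}

\begin{proof}
Fernique's theorem \cite{Fer} states that an a.s. finite measurable seminorm of a Gaussian vector has Gaussian tails. So it suffices to show that $\Xi<\infty$ a.s.

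Let $p=2$ and $\psi(x)=x^2/\Log\Log(1/x)$. By Taylor's theorem \cite{Tay}, the supremum $\Psi$ of $\sum_i\psi(|B_{b_i}-B_{a_i}|)$ over all finite families of non-overlapping intervals in $[0,1]$ is a.s. finite. Treating separately the increments below and above $K^{-1/2}$, we get $\mathcal V_K^2\le1+\Psi\Log\Log K$, as required.

Let $p>2$. For $\ld=2^{-m}$, let $\sigma_1<\sigma_2<\cdots$ be the successive times at which $B$ has moved by $\ld/2$ since the previous such time, starting from $\sigma_0=0$. The differences $\sigma_i-\sigma_{i-1}$ are i.i.d., with mean $\ld^2/4$ and variance $O(\ld^4)$. By Chebyshev's inequality and the Borel-Cantelli lemma, a.s. $\sigma_{8\cdot4^m}>1$ for all large $m$.

If $|B_b-B_a|\ge\ld$, then $(a,b]$ contains some $\sigma_i$. Hence, for an a.s. finite $C_\omega$ and all $\ld>0$, at most $C_\omega\ld^{-2}$ non-overlapping intervals in $[0,1]$ carry an increment of size at least $\ld$. The $i$-th largest increment in any family is therefore at most $(C_\omega/i)^{1/2}$. As $p'<2$, we obtain $\mathcal V_K\lesssim C_\omega^{1/2}K^{1/p'-1/2}=C_\omega^{1/2}K^{1/2-1/p}$.
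\end{proof}

\subsection{Large deviation estimates for continuous martingales}

The idea is to split $M$ at scale $2^{-j}$ according to whether its quadratic variation on an interval exceeds $1/\log j$. This is the threshold in Dudley's theorem \cite{Dud} on Brownian quadratic sums.

\begin{proof}[Proof of Theorem \ref{T:LDE}\,\textup{(i)}]
We may assume that $\ld$ is large. A continuous martingale $Y$ with $[Y]_{2\pi}\le1$ satisfies $\E e^{\theta Y_{2\pi}}\le e^{\theta^2/2}$ for real $\theta$. Averaging over a Gaussian $\theta$ gives $\E e^{Y_{2\pi}^2/4}\le\sqrt2$. We apply this to the real and imaginary parts of $Z_n(M;\cdot)$ and use the Cauchy-Schwarz inequality to get
\begin{equation}\label{subG}
\E\exp\big(|Z_n(M)|^2/8\big)\le\sqrt2.
\end{equation}
Thus $\PP(A_{\infty,j}(M)>\ld\sqrt j)\le2^{j+1}e^{-\ld^2j/8}$. Summing over $j$ settles the case $p=\infty$.

Let $2\le p<\infty$. By the Dambis-Dubins-Schwarz theorem, we may write $M_t=B_{[M]_t}$ on an extension of the probability space. Fix $j$, let $K=\lceil\log(j+2)\rceil$, and let $t_m$ be as in Lemma \ref{L:HY}. Define
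\[
\rho_m=\inf\{t\ge t_m:[M]_t-[M]_{t_m}\ge1/K\}\wedge t_{m+1},
\]
and
\[
M'=\sum_m(M^{\rho_m}-M^{t_m}),\qquad M''=M-M'.
\]

At most $K$ indices $m$ have $\rho_m<t_{m+1}$, and $o_m(M'')=0$ for the others. Each $o_m(M'')$ is the size of an increment of $B$ within $[[M]_{t_m},[M]_{t_{m+1}}]$. Lemma \ref{L:HY} therefore gives
\begin{equation}\label{big}
A_{p,j}(M'')\lesssim\mathcal V_K\lesssim\Xi\,\g_p(j).
\end{equation}

We turn to $M'$. Put $o_m=o_m(M')$ and $y_m=K([M']_{t_{m+1}}-[M']_{t_m})$. Then $0\le y_m\le1$ and $\sum_my_m\le K$. Let $\E_m$ denote conditional expectation given $\F_{t_m}$. For continuous martingales, the upper Burkholder-Davis-Gundy inequality in $L^r$, $r\ge2$, holds with constant $O(\sqrt r)$; see \cite{Dav,BY}. Hence
\[
\E_m(Ko_m^2)^k\le(Ck)^k\,\E_my_m^k\le(Ck)^k\,\E_my_m,\qquad k\ge1.
\]
Summing the exponential series, we find an absolute constant $a>0$ such that
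\[
\E_m\big(e^{aKo_m^2}-1\big)\le\tfrac12\E_my_m.
\]
For $x\ge0$ and $0\le y\le1$, we have $e^{x-y}\le e^x-(1-e^{-y})\le e^x-y/2$. It follows that $\E_m\exp(aKo_m^2-y_m)\le1$. Iterating in $m$ gives $\E\exp(aK\sum_mo_m^2)\le e^K$. By Lemma \ref{L:HY} with $p=2$,
\begin{equation}\label{small2}
A_{2,j}(M')\le C\ld\quad\text{outside an event of probability }e^{K-aK\ld^2}.
\end{equation}
Moreover, \eqref{subG} applies to $M'$. Outside an event of probability $\sqrt2e^{-K\ld^2}$, we therefore have
\begin{equation}\label{smallexp}
2^{-j}\sum_{n\in D_j}e^{|Z_n(M')|^2/8}\le e^{K\ld^2}.
\end{equation}
If $|z|>4\ld\sqrt K$, then $|z|^p\lesssim e^{|z|^2/16}\le e^{|z|^2/8}e^{-K\ld^2}$. So \eqref{small2} and \eqref{smallexp} imply
\[
A_{p,j}(M')^p\lesssim(\ld\sqrt K)^{p-2}\ld^2+1\lesssim\ld^p\g_p(j)^p.
\]
Since $K\ge\log(j+2)$, the exceptional probabilities have sum at most $Ce^{-c\ld^2}$ over all $j$. Combining this with \eqref{big} and Lemma \ref{L:var} completes the proof.
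\end{proof}

\subsection{The maximal inequality}

\begin{proof}[Proof of Theorem \ref{T:LDE}\,\textup{(ii)}]
Suppose first that $M$ is continuous. We extrapolate from part (i), in the manner of Burkholder and Gundy \cite{BG}. Let $T=[M]_{2\pi}$. For $k\in\Z$, let
\[
\theta_k=\inf\{t:[M]_t>2^k\}\wedge2\pi,\qquad M^{(k)}=M^{\theta_{k+1}}-M^{\theta_k}.
\]
Then $[M^{(k)}]_{2\pi}\le2^k$, and $M^{(k)}$ vanishes outside the event $\{T>2^k\}\in\F_{\theta_k}$. Conditionally on this event, $M^{(k)}$ is a martingale for the filtration $(\F_{t\vee\theta_k})$. By part (i) and scaling,
\[
\E A_p^*(M^{(k)})^4\lesssim4^k\,\PP(T>2^k).
\]
The series $\sum_kM^{(k)}$ converges uniformly to $M$. On $\{T\le\ld^2\}$, H\"older's inequality gives
\[
A_p^*(M)^4\le\Big(\sum_{2^k<\ld^2}A_p^*(M^{(k)})\Big)^4\lesssim\ld\sum_{2^k<\ld^2}2^{-k/2}A_p^*(M^{(k)})^4.
\]
Consequently,
\begin{align*}
\PP(A_p^*(M)>\ld)&\lesssim\PP(T>\ld^2)+\ld^{-3}\sum_{2^k<\ld^2}2^{3k/2}\,\PP(T>2^k)\\
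&\lesssim\ld^{-3}\,\E(T\wedge\ld^2)^{3/2}.
\end{align*}
Integrating against $2\ld\,d\ld$ gives $\E A_p^*(M)^2\lesssim\E T=\E M_{2\pi}^2$.

Now let $M$ be any square integrable martingale. Fix a grid $0=t_0<\dots<t_l=2\pi$ of mesh $h$. By the Skorokhod embedding for martingales \cite[Chapter 14]{Kal}, there are a Brownian motion $B$ and stopping times $0=T_0\le\dots\le T_l$ such that $(B_{T_k})_k$ has the law of $(M_{t_k})_k$ and $\E T_l=\E M_{2\pi}^2$. Put $\theta(2\pi)=T_l$ and
\[
\theta(t)=T_k\wedge\Big(T_{k-1}+\frac{t-t_{k-1}}{t_k-t}\Big),\qquad t_{k-1}\le t<t_k.
\]
These stopping times increase continuously with $t$. So $\widetilde M_t=B_{\theta(t)}$ is a continuous square integrable martingale, with the same law as $M$ on the grid.

For both $M$ and $\widetilde M$, the coefficient $Z_n$ differs from its Riemann sum on the grid by at most $|n|h\|M_{2\pi}\|_{L^2}$ in $L^2(\Omega)$. The continuous case gives
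\[
\Big\|\max_{j\le J}\frac{A_{p,j}(M)}{\g_p(j)}\Big\|_{L^2(\Omega)}\le(C+C_Jh)\|M_{2\pi}\|_{L^2(\Omega)}.
\]
Let $h\to0$, and then let $J\to\infty$.
\end{proof}

\section{Optimality at the endpoint}

The counterexamples consist of $K$ short Brownian bursts. The time of each burst must be chosen before its value is known. However, with exponentially many scales available, the times can be chosen so that the bursts combine favorably at one random scale.

In this section, $J$ is a large integer and $K=2^d$ is the largest power of two with $4^K\le J$. Thus $K\sim\log J$. The phrase \emph{with high probability} means with probability tending to $1$ as $J\to\infty$.

\subsection{Selection of a scale}

For $E\subset\{1,\dots,K\}$, let $\ell(E)=\sum_{i\in E}2^{K-i}$.

\begin{lemma}\label{L:select}
Let $S\subset\{1,\dots,K\}$. For $1\le k\le K$, let $S_k\subset\{1,\dots,k\}$ contain both $k$ and $S\cap[1,k]$, and suppose that $S_k=S\cap[1,k]$ whenever $k\in S$. Put
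\[
g_k=2^{-J-2K\ell(S_k)},\qquad j=J+K+2K\ell(S).
\]
Then $J+K\le j\le2J$ and $2^{-2J}\le g_k\le2^{-J-2K}$. Any two of the $g_k$ differ by a factor of at least $4^K$. Moreover,
\begin{equation}\label{sep}
2^jg_k\ge2^K\quad\text{for }k\in S,\qquad2^jg_k\le2^{-K}\quad\text{for }k\notin S.
\end{equation}
\end{lemma}

\begin{proof}
The integers $\ell(S_k)$ lie in $[1,2^K-1]$, and they are distinct because $\max S_k=k$. Also, $2K2^K\le4^K\le J$. This gives all the claims except \eqref{sep}. If $k\in S$, then $S_k\subset S$, so $\ell(S_k)\le\ell(S)$. If $k\notin S$, then
\[
\ell(S_k)\ge\ell(S\cap[1,k])+2^{K-k}>\ell(S).
\]
These two facts give \eqref{sep}.
\end{proof}

In the applications, $S$ depends on all the bursts, while $S_k$, and hence $g_k$, depends only on the past. We will also use the kernel $\kappa_j(t)=2^{-j}\sum_{n\in D_j}e^{int}$, which satisfies
\begin{equation}\label{ker}
|\kappa_j(t)-1|\le2^j|t|,\qquad|\kappa_j(t)|\lesssim(2^j|t|)^{-1},\qquad0<|t|\le\pi.
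\end{equation}

\subsection{Martingales with one large block}

\begin{proposition}\label{P:block}
Let $1\le p<\infty$. There is $c_p>0$ with the following property. Let $I\subset[0,2\pi]$ be an interval of positive length. For all large $J$, there is a predictable $\sigma$ supported in $I$, with $\int\sigma^2dt=1$ and $\sigma^2\le2^{4J}$, such that with high probability
\[
\max_{J\le j\le2J}A_{p,j}\Big(\int\sigma\,dW\Big)\ge c_p\g_p(J).
\]
\end{proposition}

\begin{proof}
Let $t_0$ be an interior point of $I$, and let $h=2^{-4J}$. We will choose times $t_1,\dots,t_K$ in $[t_0,t_0+8K2^{-J}]$ with $t_{k+1}\ge t_k+h$. Each $t_k$ will be a function of $\xi_1,\dots,\xi_{k-1}$, where
\[
\xi_k=h^{-1/2}(W_{t_k+h}-W_{t_k}).
\]
Then the $t_k$ are stopping times, and the $\xi_k$ are independent standard Gaussians. Set $\sigma=(Kh)^{-1/2}\sum_k\one_{(t_k,t_k+h]}$. We have
\begin{equation}\label{approx}
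Z_n=P_n+R_n,\qquad P_n=K^{-1/2}\sum_k\xi_ke^{-int_k},\qquad\E|R_n|^2\le(nh)^2.
\end{equation}
It follows that $\E\sum_{|n|\le2^{2J}}|R_n|^2\lesssim2^{-2J}$. With high probability, therefore, $|R_n|\le1$ for all $|n|\le2^{2J}$, and also $\sum_k|\xi_k|\le K$. It remains to show that $\|P\|_{p,j}\gtrsim\g_p(J)$ with high probability, where $j$ is the random scale given by Lemma \ref{L:select}.

\medskip
\noindent\emph{Case $p>2$.} Apply Lemma \ref{L:select} with
\[
S=\{k:\xi_k\le0\},\qquad S_k=(S\cap[1,k-1])\cup\{k\}.
\]
Then $g_k$ depends only on $\xi_1,\dots,\xi_{k-1}$. Put $\alpha=2\pi2^{-J}$ and $t_k=t_0+k\alpha+g_k$. At scale $2^{-j}$, the positive bursts lie on an arithmetic progression, and the other bursts are displaced from it.

Let $f_n=\sum_{l=1}^Ke^{in(t_0+l\alpha)}$. For $l\ne k$, we have $2^j|(l-k)\alpha-g_k|\ge2^K$. By \eqref{sep} and \eqref{ker},
\begin{align*}
2^{-j}\sum_{n\in D_j}P_nf_n&=K^{-1/2}\sum_{k,l}\xi_k\,\kappa_j\big((l-k)\alpha-g_k\big)\\
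&=K^{-1/2}\sum_k\max(\xi_k,0)+O\Big(K^{1/2}2^{-K}\sum_k|\xi_k|\Big).
\end{align*}
By the law of large numbers, this has modulus at least $\sqrt K/4$ with high probability.

The sequence $|f_n|$ is $2^J$-periodic and bounded by $\min(K,2^J/\operatorname{dist}(n,2^J\Z))$. The set $D_j$ is a union of full periods, and $p'>1$. Hence $\|f\|_{p',j}\lesssim K^{1/p}$. H\"older's inequality now gives $\|P\|_{p,j}\gtrsim K^{1/2-1/p}\sim\g_p(J)$.

\medskip
\noindent\emph{Case $p\le2$.} It suffices to treat $p=1$. We first find a partition with a large quadratic sum, by a covering argument like the one in \cite{Tay}. For a dyadic block $Q=\{a2^i+1,\dots,(a+1)2^i\}\subset\{1,\dots,K\}$, let $\xi_Q=\sum_{k\in Q}\xi_k$. Put $L=\frac14\log d$, and call $Q$ \emph{good} if
\[
|Q|\le\sqrt K\quad\text{and}\quad\xi_Q^2\ge L|Q|.
\]
Fix $k$, and let $Q_i$ be the dyadic block of size $2^i$ containing $k$. The difference $\xi_{Q_i}-\xi_{Q_{i-1}}$ is a centered Gaussian of variance $2^{i-1}$, independent of $\xi_{Q_0},\dots,\xi_{Q_{i-1}}$. Given these variables, $Q_i$ is good with probability at least $\PP(\xi_1\ge\sqrt{2L})\ge d^{-1/2}$, provided that $1\le i\le d/2$ and $d$ is large. So $k$ lies in no good block with probability at most $(1-d^{-1/2})^{\lfloor d/2\rfloor}$, which tends to $0$.

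Let $\mathcal P$ be the partition of $\{1,\dots,K\}$ into the maximal good blocks and the remaining singletons. With high probability, the good blocks cover at least half of the indices, and then
\begin{equation}\label{Sigma}
\Sigma:=K^{-1}\sum_{Q\in\mathcal P}\xi_Q^2\ge L/2\sim\g_1(J)^2.
\end{equation}

Let $S$ be the set of $i\le K$ such that no good block contains both $i$ and $i+1$. These are the right endpoints of the elements of $\mathcal P$. Let $S_k$ be the set of $i\le k$ such that no good block \emph{contained in $[1,k]$} contains both $i$ and $i+1$. Clearly, $S_k$ contains $k$ and $S\cap[1,k]$. A block that contains some $i\le k$ and is not contained in $[1,k]$ must contain $k$ and $k+1$. So $S_k=S\cap[1,k]$ when $k\in S$, and Lemma \ref{L:select} applies. Here $g_k$ depends only on $\xi_1,\dots,\xi_k$, and we put
\[
t_1=t_0,\qquad t_{k+1}=t_k+g_k.
\]

For $Q\in\mathcal P$, let $t_Q=t_{\min Q}$, and set $\widetilde P_n=K^{-1/2}\sum_{Q\in\mathcal P}\xi_Qe^{-int_Q}$. By \eqref{sep}, $|t_k-t_Q|\le K2^{-j-K}$ for $k\in Q$. Hence
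\[
|P_n-\widetilde P_n|\le K^{1/2}2^{-K}\sum_k|\xi_k|,\qquad n\in D_j,
\]
which is negligible.

Let $Q_1,\dots,Q_4\in\mathcal P$, and suppose that $\{Q_1,Q_2\}\neq\{Q_3,Q_4\}$ as multisets. Then
\[
t_{Q_1}+t_{Q_2}-t_{Q_3}-t_{Q_4}=\sum_k\epsilon_k(t_{k+1}-t_k),
\]
where the integers $\epsilon_k\in[-2,2]$ are not all zero. For the largest $k$ with $\epsilon_k\ne0$, the index $k+1$ is the first element of some $Q_i$, so $k\in S$. The gaps $g_k$ differ by factors of at least $16$. The sum therefore has modulus at least half of the largest gap that occurs in it. By \eqref{sep}, its modulus lies between $2^{K-j-1}$ and $2$. The same is true of $t_Q-t_{Q'}$ for $Q\ne Q'$.

Expand the second and fourth powers of $|\widetilde P_n|$, and use \eqref{ker} together with $(\sum_Q|\xi_Q|)^2\le K^2\Sigma$. This gives
\[
\|\widetilde P\|_{2,j}^2=\Sigma\big(1+O(K2^{-K})\big),\qquad\|\widetilde P\|_{4,j}^4\le\Sigma^2\big(2+O(K^22^{-K})\big).
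\]
By H\"older's inequality, $\|\widetilde P\|_{1,j}\ge\|\widetilde P\|_{2,j}^3/\|\widetilde P\|_{4,j}^2\gtrsim\sqrt\Sigma$. Now apply \eqref{Sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
Fix disjoint intervals $I_1,I_2,\dots$ of positive length in $[0,2\pi]$. We take
\[
X=\sum_{r\ge1}a_rM^{(r)},\qquad M^{(r)}=\int\sigma^{(r)}dW,
\]
where $\sigma^{(r)}$ is given by Proposition \ref{P:block} with $I=I_r$ and $J=J_r$. The parameters are chosen inductively, starting from $a_0=1$.

The sum of the first $r-1$ terms has a bounded integrand. By Theorem \ref{T:noloss}, there is $\Lambda_r\ge1$ such that
\[
\PP\Big(\sup_jA_{p,j}\Big(\sum_{r'<r}a_{r'}M^{(r')}\Big)>\Lambda_r\Big)\le\frac1r.
\]
Choose $J_r\ge r$ and $a_r>0$ so that the event in Proposition \ref{P:block} has probability at least $1-1/r$, and
\[
a_r\le2^{-r}a_{r-1},\qquad a_r\g_p(J_r)\ge r\Lambda_r.
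\]
For (i), take $a_r=2^{-r}a_{r-1}$, and take $J_r$ so large that also
\[
a_r\g_p(J_r)\ge r\max_{J_r\le j\le2J_r}\eta(j).
\]
For (ii), take $a_r=r\Lambda_r/\g_p(J_r)$, and take $J_r$ so large that also $a_r^2\Phi(2^{4J_r})\le2^{-r}$. Both choices are possible by the hypotheses. The integrand $\sigma=\sum_ra_r\sigma^{(r)}$ then satisfies the stated bounds.

By Theorem \ref{T:LDE}\,(ii),
\[
\E\max_{j\le2J_r}A_{p,j}\Big(\sum_{r'>r}a_{r'}M^{(r')}\Big)^2\lesssim4^{-r}a_r^2\g_p(J_r)^2.
\]
Thus the earlier and the later terms are both negligible, and the probability that
\[
\max_{J_r\le j\le2J_r}A_{p,j}(X)\ge\tfrac12c_pa_r\g_p(J_r)
\]
tends to $1$. By Fatou's lemma, this inequality a.s. holds for infinitely many $r$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We now use a single Brownian path at all stages. Let $J_0=0$. Choose $J_1<J_2<\cdots$ large and increasing so fast that the associated numbers $K_r$ satisfy $K_{r+1}\ge K_r^2$ for $r\ge1$, and
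\[
\sum_{r'>r}K_{r'}2^{-J_{r'}}\le2^{-4J_r}\quad\text{for }r\ge0.
\]
At stage $r$, let $\xi_k=K_r^{1/2}(B_{k/K_r}-B_{(k-1)/K_r})$. Define gaps $g_k^{(r)}$ from these variables as in the case $p\le2$ above. For $0\le s\le1$, put
\[
\tau(s)=\sum_{r\ge1}\ \sum_{1\le k<K_r,\ k/K_r\le s}g_k^{(r)}.
\]
This process is adapted, right-continuous, and strictly increasing, and $\tau(1)\le1$. So
\[
\theta(t)=\inf\{s:\tau(s)>t\},\qquad\inf\emptyset=1,
\]
is a continuous increasing family of stopping times. The process $X_t=B_{\theta(t)}$ is a continuous martingale with $[X]_{2\pi}=1$, and
\[
Z_n(X)=\int_0^1e^{-in\tau(s)}\,dB_s.
\]

Fix $r$, and let $\tau_r$ be the sum over the stages up to $r$. It takes a constant value $t_k$ on $[(k-1)/K_r,k/K_r)$, and $|\tau-\tau_r|\le2^{-4J_r}$. Thus \eqref{approx} holds with $J=J_r$.

The difference $t_{k+1}-t_k$ is $g_k^{(r)}$ plus the gaps from earlier stages located at $k/K_r$. Such gaps occur only when $k$ is a multiple of $K_r/K_{r-1}\ge\sqrt{K_r}$. Good blocks have size at most $\sqrt{K_r}$, so every such $k$ belongs to $S$. In addition, any two gaps, from any stages, differ by a factor of at least $16$, and the gaps have sum at most $1$.

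The estimates for $P-\widetilde P$ and $\widetilde P$ in the proof of Proposition \ref{P:block} used only these properties, so they remain valid. Hence $\max_{J_r\le j\le2J_r}A_{1,j}(X)\ge c_1\g_1(J_r)$ with probability tending to $1$. By Fatou's lemma, this a.s. holds for infinitely many $r$.
\end{proof}

\appendix
\section{The space $M^{p,\infty}_1$}\label{A}

We complete the proof of Theorem \ref{T:main}\,(b). By \eqref{crit}, $u\in M^{p,\infty}_1$ means that $\sup_n|Z_n(X)|<\infty$. This is clear for a path of finite variation. For the converse, let $X$ be quasi-left-continuous, and let $E=\{\sup_n|Z_n(X)|<\infty\}$.

\subsection{The jumps}

We claim that, a.s., the jump times of $X$ together with $2\pi$ are linearly independent over $\mathbb Q$. Enumerate the jump times by stopping times. In a nontrivial rational relation, the latest jump time equals a fixed rational combination $T$ of $2\pi$ and finitely many earlier jump times. Let $\rho$ be the latest of these earlier times, with $\rho=0$ if there are none. Then $T$ is $\F_\rho$-measurable, so its restriction to $\{T>\rho\}$ is a predictable time. The process a.s. does not jump at this time. There are only countably many possible relations, so the claim follows.

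Fix a path with this property, and let $t_1,\dots,t_m$ be distinct jump times. Consider the Riesz product
\[
\Pi_n=\prod_{k=1}^m\big(1+\operatorname{sgn}(\Delta X_{t_k})\cos nt_k\big)\ge0.
\]
Expand it into exponentials. By rational independence and Lemma \ref{L:Fejer},
\[
\av_N(\Pi)\to1,\qquad\av_N(\Pi Z)\to\frac12\sum_{k=1}^m|\Delta X_{t_k}|.
\]
Hence $\sum_t|\Delta X_t|\le2\sup_n|Z_n(X)|$, and the jumps are a.s. summable on $E$.

\subsection{The continuous part}

Stop $X$ when $\sum_{r\le t}|\Delta X_r|$ first exceeds a given integer. The stopped process has summable jumps, so it is the sum of a continuous local martingale $M$ and a process of finite variation. After stopping once more, we may assume that $[M]_{2\pi}$ is bounded. It thus suffices to show that $[M]_{2\pi}=0$ a.s. on $\{\sup_n|Z_n(M)|<\infty\}$.

Let $\mu_n=\int_0^{2\pi}e^{-int}\,d[M]_t$. Since $[M]$ is continuous, Wiener's lemma gives
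\begin{equation}\label{W}
\frac1N\sum_{|n|\le2N}|\mu_n|^2\to0.
\end{equation}
The martingales $Y_n=\re Z_n(M;\cdot)$ have covariations
\[
b_{n,n'}:=[Y_n,Y_{n'}]_{2\pi}=\tfrac12\re(\mu_{n-n'}+\mu_{n+n'}).
\]
For $\ld>0$, let $\mathcal E_n=\exp(\ld Y_n(2\pi)-\frac12\ld^2b_{n,n})$, so that $\E\mathcal E_n=1$. The product $\mathcal E_n\mathcal E_{n'}$ equals $e^{\ld^2b_{n,n'}}$ times the terminal value of the exponential martingale of $\ld(Y_n+Y_{n'})$. As $[M]_{2\pi}$ is bounded, the Cauchy-Schwarz inequality gives
\[
|\E\mathcal E_n\mathcal E_{n'}-1|\le C\|b_{n,n'}\|_{L^2(\Omega)},
\]
with $C$ independent of $n$ and $n'$. Average this against $w_N(n)w_N(n')$. By \eqref{W} and bounded convergence, $\av_N(\mathcal E)\to1$ in $L^2(\Omega)$.

On the other hand, on the event $\{\sup_n|Z_n(M)|\le\Lambda\}$, \eqref{W} gives
\[
\limsup_{N\to\infty}\av_N(\mathcal E)\le\exp\big(\ld\Lambda-\tfrac14\ld^2[M]_{2\pi}\big).
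\]
So $\ld[M]_{2\pi}\le4\Lambda$ a.s. on this event. Letting $\ld\to\infty$ through the integers shows that $[M]_{2\pi}=0$ there. Therefore $X$ has finite variation a.s. on $E$. \qed

\begin{thebibliography}{99}

\bibitem{AF} S.~Aziznejad and J.~Fageot, \emph{Wavelet analysis of the Besov regularity of L\'evy white noise}, Electron. J. Probab. 25 (2020), no. 158.

\bibitem{BY} M.~T. Barlow and M.~Yor, \emph{Semi-martingale inequalities via the Garsia-Rodemich-Rumsey lemma, and applications to local times}, J. Funct. Anal. 49 (1982), 198--229.

\bibitem{BO} \'A.~B\'enyi and T.~Oh, \emph{Modulation spaces, Wiener amalgam spaces, and Brownian motions}, Adv. Math. 228 (2011), 2943--2981; arXiv:1007.1957.

\bibitem{BG} D.~L. Burkholder and R.~F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. 124 (1970), 249--304.

\bibitem{Cie} Z.~Ciesielski, \emph{Orlicz spaces, spline systems, and Brownian motion}, Constr. Approx. 9 (1993), 191--208.

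\bibitem{Dav} B.~Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. 43 (1976), 697--704.

\bibitem{Dud} R.~M. Dudley, \emph{Sample functions of the Gaussian process}, Ann. Probab. 1 (1973), 66--103.

\bibitem{DS} K.~Dzhaparidze and P.~Spreij, \emph{Spectral characterization of the optional quadratic variation process}, Stochastic Process. Appl. 54 (1994), 165--174.

\bibitem{FUW} J.~Fageot, M.~Unser, and J.~P. Ward, \emph{On the Besov regularity of periodic L\'evy noises}, Appl. Comput. Harmon. Anal. 42 (2017), 21--36.

\bibitem{Fer} X.~Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1698--A1699.

\bibitem{FS} P.~K. Friz and B.~Seeger, \emph{Besov rough path analysis}, with an appendix by P.~Zorin-Kranich, J. Differential Equations 339 (2022), 152--231.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

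\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{MM} P.~Malliavin and M.~E. Mancino, \emph{A Fourier transform method for nonparametric estimation of multivariate volatility}, Ann. Statist. 37 (2009), 1983--2010.

\bibitem{Mon} I.~Monroe, \emph{Almost sure convergence of the quadratic variation of martingales: a counterexample}, Ann. Probab. 4 (1976), 133--138.

\bibitem{Oh} T.~Oh, \emph{Invariance of the white noise for KdV}, Comm. Math. Phys. 292 (2009), 217--236.

\bibitem{OSK} M.~Ondrej\'at, P.~\v Simon, and M.~Kupsa, \emph{Support of solutions of stochastic differential equations in exponential Besov-Orlicz spaces}, Stoch. Anal. Appl. 36 (2018), 1037--1052.

\bibitem{OV} M.~Ondrej\'at and M.~Veraar, \emph{On temporal regularity of stochastic convolutions in $2$-smooth Banach spaces}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1792--1808.

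\bibitem{Roy} B.~Roynette, \emph{Mouvement brownien et espaces de Besov}, Stochastics Stochastics Rep. 43 (1993), 221--260.

\bibitem{RSTT} M.~Ruzhansky, M.~Sugimoto, J.~Toft, and N.~Tomita, \emph{Changes of variables in modulation and Wiener amalgam spaces}, Math. Nachr. 284 (2011), 2078--2092.

\bibitem{Sch} R.~L. Schilling, \emph{On Feller processes with sample paths in Besov spaces}, Math. Ann. 309 (1997), 663--675.

\bibitem{Tay} S.~J. Taylor, \emph{Exact asymptotic estimates of Brownian path variation}, Duke Math. J. 39 (1972), 219--241.

\bibitem{Ver} M.~Veraar, \emph{Regularity of Gaussian white noise on the $d$-dimensional torus}, Banach Center Publ. 95 (2011), 385--398.

\end{thebibliography}

\end{document}
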